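\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Gm{{{\mathbb G}_m}}
\newcommand\calO{{\mathcal O}}
\newcommand\wt{\widetilde}
\newcommand\sq{/\!/_{StMap}\,}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Explicit charts on stable map quotients\\ of Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson resolved each Richardson variety $X_\lambda^\mu\subseteq G/P$ canonically, by an orbifold of circle-equivariant stable maps whose boundary is a simple normal crossings divisor governed by the Bruhat interval $(\lambda,\mu)$. We give a short proof, valid for every $G/P$, that uses no deformation theory of stable maps. We cover the orbifold by torus quotients of explicit schemes, with one parameter $t_i$ for each node. At $t=0$ their equations describe intersections of Schubert cells with opposite Schubert cells, so smoothness and normal crossings both follow from one use of the Jacobian criterion.
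\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive complex group, with opposite Borel subgroups $B,B_-$, torus $T=B\cap B_-$ and Weyl group $W$. Let $P\geq B$ be parabolic, and identify $W/W_P$ with the $T$-fixed points of $M:=G/P$. For $\lambda<\mu$ in Bruhat order, the \defn{open} and \defn{closed Richardson varieties} are
$$ R_\lambda^\mu := B_-\lambda P/P\ \cap\ B\mu P/P,\qquad
   X_\lambda^\mu := \overline{B_-\lambda P/P}\ \cap\ \overline{B\mu P/P}. $$
The classical resolutions of $X_\lambda^\mu$ \cite{Brion} depend on reduced words. Knutson \cite{Knutson} found one that needs no choices. It is an \defn{orbifold}, meaning a smooth Deligne--Mumford stack, and is defined as follows.

We may assume $G$ adjoint. Let $\check\rho$ be the coweight pairing to $1$ with each simple root, and let $S=\Gm$ act on $M$ by $z\cdot p:=\check\rho(z)^{-1}p$. (The inverse only serves to make orbits run up the Bruhat order.) Each $p\in R_\lambda^\mu$ gives a map $\PP^1\to X_\lambda^\mu$, $z\mapsto z\cdot p$. These maps lie in one connected component of the $S$-fixed locus in the stack of genus zero stable maps to $X_\lambda^\mu$. That component is the \defn{stable map quotient} $X_\lambda^\mu\sq S$, and its \defn{boundary} is the locus where the source curve has a node. With $S$ acting on $\PP^1$ with weight $1$, put
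$$ \wt{X_\lambda^\mu} := (X_\lambda^\mu\times\PP^1)\sq S. $$

We reprove the main results of \cite{Knutson}, in the following form.

\begin{Theorem}\label{thm:quotient}
Let $\lambda<\mu$ in $W/W_P$.
\begin{enumerate}
\item $X_\lambda^\mu\sq S$ is a proper irreducible orbifold of dimension $\dim X_\lambda^\mu-1$. The complement of its boundary is $[R_\lambda^\mu/S]$.
\item The boundary is a simple normal crossings divisor, with one component $D_w$ for each $w$ in the open interval $(\lambda,\mu)$.
\item A set of components has a common point only if it is indexed by a chain $w_1<\dots<w_m$. For such a chain, with $w_0=\lambda$ and $w_{m+1}=\mu$,
$$ D_{w_1}\cap\dots\cap D_{w_m}\ \cong\ \prod_{i=0}^m X_{w_i}^{w_{i+1}}\sq S. $$
So the dual simplicial complex of the boundary is the order complex of $(\lambda,\mu)$. It is a sphere or a ball, and is a sphere if $P=B$.
\end{enumerate}
\end{Theorem}

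\begin{Theorem}\label{thm:resolution}
$\wt{X_\lambda^\mu}$ is a proper irreducible orbifold, with a canonical $T$-equivariant morphism $ev\colon\wt{X_\lambda^\mu}\to X_\lambda^\mu$ that is an isomorphism over $R_\lambda^\mu$. The preimage of $X_\lambda^\mu\setminus R_\lambda^\mu$ is the boundary. This is a simple normal crossings divisor, whose dual complex is homeomorphic to the suspension of the order complex of $(\lambda,\mu)$.
\end{Theorem}

In \S\ref{sec:broken} we determine the points of the stable map quotient by counting monomials. In \S\ref{sec:charts} we write down its local equations \eqref{eq:Z}. The two theorems are read off from these in \S\ref{sec:strata} and \S\ref{sec:resolution}.

\subsection{Earlier work}

The proof in \cite[Theorems 2--5]{Knutson} starts from the smoothness of the space of stable maps to a convex variety \cite[Theorem 2]{FP}, and passes to the fixed locus. It identifies the relevant component using a balancing condition at the nodes and localization in equivariant Chow groups. The boundary is then studied through the tangent spaces to the stable map space, for Grassmannians and full flag manifolds. Gao, Gui, Zeng and Zhang \cite[\S2.1]{GGZZ} point out that the same convexity argument handles the boundary for every $G/B$. Convexity also underlies the smoothness theorem of \cite{ORSW} for Chow quotients by circle actions without nontrivial finite stabilizers.

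The proof below uses neither convexity, nor smoothness of fixed loci, nor localization, nor tangent spaces to moduli. About stable maps we assume only that their stack exists, is proper, and has a closed fixed locus.

Several of its ideas are borrowed. The use of $X_\lambda^\mu\times\PP^1$, and the cutting and gluing of curves in \S\ref{sec:strata}, are Knutson's. Equivariant maps out of the hyperbolas $xy=t$ were studied by Drinfeld and Gaitsgory \cite{Drinfeld,DG}, and chains of these hyperbolas appear in Li's expanded degenerations \cite{Li}. The invariant in \S\ref{ssec:broken} is a multigraded Hilbert function, as in \cite{HS}. Our charts are algebraic counterparts of the corner charts on spaces of broken trajectories of a Morse--Smale flow; see e.g.\ \cite{Wehrheim}.

\section{Stable map quotients and broken orbits}\label{sec:broken}

\subsection{Cells}

For $w\in W/W_P$ let $U_w:=wB_-P/P$ be the big cell centered at $w$. It is open in $M$. We use three standard facts (see \cite[\S1]{BL}).
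\begin{enumerate}
\item[(C1)] Root subgroup coordinates identify $U_w$ with a representation of $T$ having origin $w$. It splits as $U_w^+\oplus U_w^-$, where $S$ has positive weights on $U_w^+=B_-wP/P$ and negative weights on $U_w^-=BwP/P$. In particular $M^S=W/W_P$, and $w$ is the only $S$-fixed point of $U_w$.
\item[(C2)] $U_u^+$ and $U_v^-$ meet transversally, since $\mathfrak b_-+\mathfrak b=\mathfrak g$. Their intersection $R_u^v$ consists of the points with limit $u$ as $z\to0$ and limit $v$ as $z\to\infty$. It is nonempty exactly when $u\leq v$, and is then irreducible and dense in $X_u^v$.
\item[(C3)] If $R_u^v$ meets $U_w$, then $u\leq w\leq v$. Indeed $w$ is in the closure of every $T$-orbit in $U_w$, so $w\in X_u^v$.
\end{enumerate}

Choose an $S$-equivariant embedding $M\subseteq\PP(V)$, and define the \defn{height} $h(w)\in\ZZ$ of a fixed point to be the weight of $S$ on the line $w\subseteq V$. A non-fixed point has a lower limit at $z=0$ than at $z=\infty$, so $h$ is strictly increasing for the Bruhat order.

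\subsection{Fixed stable maps}

Write $StMap(M)$ for the stack of unmarked genus zero stable maps $\gamma\colon\Sigma\to M$, of all curve classes at once. Its connected components are proper Deligne--Mumford stacks \cite[Theorem 3.14]{BM}. The fixed locus $StMap(M)^S$ is the closed substack of families of stable maps in which a finite cover $\wt S\to S$ acts on the fibers $\Sigma$, making $\gamma$ equivariant. Here $\wt S\cong\Gm$ is a sufficiently divisible cover, chosen for each curve class; see \cite[\S5]{AHR} or \cite[Appendix A]{AKLPR}. We record weights of $\wt S$ as rational numbers, normalized so that the weights of $S$ are the integers. Base schemes are of finite type over $\CC$.

\subsection{Broken orbits}\label{ssec:broken}

Take a chain $\lambda=v_0<\dots<v_{r+1}=\mu$ and points $p_i\in R_{v_i}^{v_{i+1}}$. Glue $r+1$ copies of $\PP^1$, the point $\infty$ of each to the point $0$ of the next, and map the $i$th copy to $M$ by $z\mapsto z\cdot p_i$. The result is an $S$-equivariant stable map. We call it a \defn{broken orbit} from $\lambda$ to $\mu$, and say that it \defn{visits} $v_0,\dots,v_{r+1}$.

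\begin{Proposition}\label{prop:clopen}
The broken orbits from $\lambda$ to $\mu$ are the points of a union $Q=Q_\lambda^\mu$ of connected components of $StMap(M)^S$.
\end{Proposition}

\begin{proof}
Let $[\Sigma,\gamma]$ be any point of $StMap(M)^S$. The connected group $\wt S$ fixes the nodes and preserves the components, so $\Sigma\setminus\gamma^{-1}(M^S)$ is a disjoint union of one-dimensional orbits. Regard these as the edges of a tree whose vertices are the connected components of $\gamma^{-1}(M^S)$. An edge $e$ joins vertices of heights $h_e^-<h_e^+$, and $\wt S$ scales a coordinate on it with some weight $k_e>0$.

Let $n\geq1$. A section of $\gamma^*\calO(n)$ is given by a polynomial on each edge, with its two extreme coefficients prescribed by the values at the vertices. So the weights of $H^0(\Sigma,\gamma^*\calO(n))^*$ are
\begin{equation}\label{eq:weights}
\begin{array}{ll}
nh(v) &\text{for each vertex $v$, and}\\[2pt]
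nh_e^-+k_e,\ \ nh_e^-+2k_e,\ \dots,\ nh_e^+-k_e\quad&\text{for each edge $e$.}
\end{array}
\end{equation}
A globally generated line bundle on a genus zero curve has no $H^1$. So these spaces form a vector bundle in families, and the list \eqref{eq:weights} is locally constant on $StMap(M)^S$. For a broken orbit from $\lambda$ to $\mu$, it consists of each integer in $[nh(\lambda),nh(\mu)]$ once.

Now suppose that $[\Sigma,\gamma]$ is in the same connected component as such a broken orbit. Choose $n$ with $n/(2k_e)\in\ZZ$ for all $e$. Then $e$ contributes the weight $nc$ for every $c\in\frac12+\ZZ$ between $h_e^-$ and $h_e^+$. No weight is repeated, so the open intervals $(h_e^-,h_e^+)$ are disjoint. Hence each vertex has at most one edge going up and at most one going down. The tree is therefore a path along which the height increases, necessarily from $h(\lambda)$ to $h(\mu)$. The weights strictly between $nh_e^-$ and $nh_e^+$ can now come only from $e$, so $k_e=1$. By stability, a vertex with at most two edges is a single point of $\Sigma$. Thus $[\Sigma,\gamma]$ is a broken orbit.

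It passes through exactly one fixed point of height $h(\lambda)$. Passing through a given point is a closed condition, and $M^S$ is finite, so this fixed point is constant on the connected component. It is therefore $\lambda$. Likewise the other end is $\mu$.
\end{proof}

\section{Charts}\label{sec:charts}

\subsection{An open set for each chain}

Fix a chain $\kappa=(\lambda=w_0<w_1<\dots<w_{m+1}=\mu)$. For a broken orbit, or a family of them, put $\Sigma_i:=\gamma^{-1}(U_{w_i})$. Let $Q_\kappa\subseteq Q$ be the locus where the $\Sigma_i$ cover $\Sigma$ and every $\Sigma_i\cap\Sigma_{i+1}$ is nonempty. It is open, because the universal curve is proper and flat. Since $R_u^v\subseteq U_u\cap U_v$, it contains all the broken orbits that visit exactly $\kappa$.

Let $S$ act on the plane by $z\cdot(x,y)=(zx,z^{-1}y)$.

\begin{Lemma}\label{lem:fiber}
A broken orbit in $Q_\kappa$ visits a subchain of $\kappa$, and has these properties.
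\begin{enumerate}
\item For $1\leq i\leq m$, $\Sigma_i$ is equivariantly a hyperbola $\{xy=c\}$, with $c=0$ exactly when $w_i$ is visited. Also $\Sigma_0$ is the $x$-axis and $\Sigma_{m+1}$ is the $y$-axis.
\item $\Sigma_i\cap\Sigma_{i+1}$ is $\{x\neq0\}$ in $\Sigma_i$, and is $\{y\neq0\}$ in $\Sigma_{i+1}$.
\item $\Sigma_i\cap\Sigma_k\subseteq\Sigma_j$ for $i<j<k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The only fixed point in $U_{w_i}$ is $w_i$, which gives the first claim. The rest follows once we know that an open orbit of $\Sigma$ running from $w_j$ to $w_k$ lies in $\Sigma_i$ if and only if $j\leq i\leq k$. The ``only if'' is (C3). Conversely let $j\leq i<k$. The invariant set $\Sigma_i\cap\Sigma_{i+1}$ is nonempty and has no fixed points, so it contains an open orbit. By the ``only if'', that must be the given one.
\end{proof}

\subsection{Chains of hyperbolas}

For $t=(t_1,\dots,t_m)$ let $C(t)\subseteq(\PP^1)^{m+1}$ be the curve defined, in coordinates $x_0,\dots,x_m$, by the bihomogenized equations $x_i=t_ix_{i-1}$. Let $S$ scale every $x_i$ with weight $1$, and put $y_i:=1/x_{i-1}$. The curve is covered by the open sets
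$$ C_0=\{x_0\neq\infty\},\qquad C_i=\{x_i\neq\infty,\ y_i\neq\infty\}\ \ (1\leq i\leq m),\qquad C_{m+1}=\{y_{m+1}\neq\infty\}. $$
These are the $x_0$-axis, the hyperbolas $x_iy_i=t_i$, and the $y_{m+1}$-axis. Consecutive ones are glued by $x_iy_{i+1}=1$, and $C_i\cap C_k\subseteq C_j$ for $i<j<k$. So $C(t)$ is a flat projective family of chains of $\PP^1$s, with one node for each vanishing $t_i$.

A \defn{framing} of a family $\Sigma\to Y$ in $Q_\kappa$ is a choice of sections $\sigma_i\colon Y\to\Sigma_i\cap\Sigma_{i+1}$, for $0\leq i\leq m$.

\begin{Lemma}\label{lem:family}
Given a framed family over $Y$, there are a unique $t\in\calO(Y)^m$ and a unique equivariant isomorphism $\Sigma\cong C(t)$ over $Y$ taking each $\Sigma_i$ to $C_i$ and each $\sigma_i$ to $\{x_i=1\}$.
\end{Lemma}

\begin{proof}
We may assume $Y=\Spec\Lambda$. The map $\Sigma\to M\times Y$ is proper and contracts nothing, so it is finite. Hence $\Sigma_i=\Spec A$ for a finitely generated flat $\Lambda$-algebra $A=\bigoplus_kA_k$, graded by weight. Lemma \ref{lem:fiber}(1) describes its closed fibers.

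Take $1\leq i\leq m$. The $\Lambda$-algebra $A_0$ is finitely generated and flat, with closed fibers $\CC$. So $\Spec A_0\to Y$ is \'etale and bijective, and $A_0=\Lambda$. Each $A_k$ is then a finitely generated flat $\Lambda$-module. Looking at the fibers, it is invertible for $k\in\ZZ$ and zero otherwise. Evaluation along $\sigma_i$ is an isomorphism $A_1\to\Lambda$, since it is one on the fibers; let $x_i$ be the preimage of $1$. Define $y_i\in A_{-1}$ in the same way from $\sigma_{i-1}$, and put $t_i:=x_iy_i\in\Lambda$. These choices are forced. For $k>0$ the powers $x_i^k,y_i^k$ generate $A_k,A_{-k}$ on the fibers, hence over $\Lambda$. Therefore
$$ A=\Lambda[x_i,y_i]/(x_iy_i-t_i). $$
The same argument gives $A=\Lambda[x_0]$ for $i=0$, and $A=\Lambda[y_{m+1}]$ for $i=m+1$.

By Lemma \ref{lem:fiber}(2), $\Sigma_i\cap\Sigma_{i+1}=\Spec\Lambda[x_i^{\pm1}]$. There $x_iy_{i+1}$ is invariant and equals $1$ along $\sigma_i$, so it is $1$. By Lemma \ref{lem:fiber}(3), these consecutive gluings determine $\Sigma$, just as they determine $C(t)$.
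\end{proof}

\subsection{The equations}

For a vector $a$ in a representation of $S$, let $s*a$ be the result of multiplying each coordinate of weight $k$ by $s^{|k|}$. The functions of weight $k\geq0$ on $C_i$ are the multiples of $x_i^k$, and those of weight $-k$ are the multiples of $y_i^k$. So, over any base, the equivariant maps $C_i\to U_{w_i}$ are exactly the maps
$$ (x_i,y_i)\ \longmapsto\ x_i*a_i+y_i*b_i,\qquad a_i\in U_{w_i}^+,\quad b_i\in U_{w_i}^-, $$
where the terms in $b_0$ and $a_{m+1}$ are omitted. Two consecutive maps agree on $C_i\cap C_{i+1}$ if and only if they agree at $x_i=1$. That is,
\begin{equation}\label{eq:Z}
a_i+t_i*b_i\ =\ t_{i+1}*a_{i+1}+b_{i+1}\quad\text{as points of }M,\qquad i=0,\dots,m.
\end{equation}
The left side is computed in $U_{w_i}$ and the right side in $U_{w_{i+1}}$. Let
$$ Z_\kappa\ \subseteq\ \Aff^m\times\prod_{i=0}^m\big(U_{w_i}^+\times U_{w_{i+1}}^-\big) $$
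be the closed subscheme of those $(t;a_0,b_1;\dots;a_m,b_{m+1})$ that satisfy \eqref{eq:Z}.

\begin{Proposition}\label{prop:chart}
There is an isomorphism $Q_\kappa\cong[Z_\kappa/S^{m+1}]$. The map $t\colon Z_\kappa\to\Aff^m$ is smooth at every point of $t^{-1}(0)=\prod_{i=0}^mR_{w_i}^{w_{i+1}}$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:family}, a framed family over $Y$ gives a $Y$-point of $Z_\kappa$. Conversely, a $Y$-point of $Z_\kappa$ gives an equivariant map $\gamma\colon C(t)\to M$ with $\gamma(C_i)\subseteq U_{w_i}$. The fixed points of a fiber are the origins of $C_0$, of $C_{m+1}$, and of those $C_i$ with $t_i=0$, and they map to the corresponding $w_i$. So each fiber is a broken orbit in $Q_\kappa$. By Lemma \ref{lem:fiber}(1), the inclusion $C_i\subseteq\gamma^{-1}(U_{w_i})$ is an equality, so the sections $x_i=1$ are a framing.

These two constructions are inverse, so $Z_\kappa$ represents framed families. The sets $\Sigma_i\cap\Sigma_{i+1}$ are smooth and surjective over the base, so framings exist \'etale locally. By Lemma \ref{lem:family} they form an $S^{m+1}$-torsor. This proves the first claim.

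At $t=0$ the equations \eqref{eq:Z} read $a_i=b_{i+1}$. They decouple into the intersections $U_{w_i}^+\cap U_{w_{i+1}}^-$, which are transverse by (C2). So at a solution with $t=0$, the Jacobian of \eqref{eq:Z} with respect to the $a$'s and $b$'s alone has full rank $(m+1)\dim M$. The Jacobian criterion gives the second claim.
\end{proof}

{\em Example.} Let $M=\PP^2$, with $z\cdot[u_0:u_1:u_2]=[u_0:zu_1:z^2u_2]$, and let $\kappa$ consist of all three fixed points. The middle hyperbola $xy=t$ maps by $[by:1:ax]$, and \eqref{eq:Z} determines $a_0$ and $b_2$ provided $ab\neq0$. The image is the conic $u_0u_2=abt\,u_1^2$, and $Q_\kappa$ is the affine line with coordinate $abt$. The other chart is $[R_\lambda^\mu/S]\cong[\Aff^1/(\ZZ/2)]$, whose origin is the double cover of the line $u_1=0$.

\section{The stratification and its dual simplicial complex}\label{sec:strata}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
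Let $Z_\kappa^\circ\subseteq Z_\kappa$ be the open set on which $t$ is smooth. A broken orbit that visits exactly $\kappa$ comes from a point of $Z_\kappa$ with $t=0$. So by Proposition \ref{prop:chart} the smooth schemes $Z_\kappa^\circ$, as $\kappa$ varies, form a smooth atlas of $Q$. Thus $Q$ is an orbifold.

For $w\in(\lambda,\mu)$ let $D_w\subseteq Q$ be the reduced closed substack of broken orbits that visit $w$. The union of the $D_w$ is the nodal locus. On $Z_\kappa^\circ$, the substack $D_{w_i}$ pulls back to $\{t_i=0\}$, and $D_w$ pulls back to the empty set if $w\notin\kappa$. As $t$ is smooth, the $D_w$ are smooth divisors meeting transversally.

Their complement is therefore dense. It is the chart with $m=0$, namely $[R_\lambda^\mu/S]$. So $Q$ is irreducible of dimension $\dim X_\lambda^\mu-1$. It is then a single connected component of $StMap(M)^S$, and hence is proper. The universal curve over $Q$ is reduced, and a dense open subset of it maps into $X_\lambda^\mu$, so the universal map factors through $X_\lambda^\mu$. Hence $Q$ is also a connected component of the closed substack $StMap(X_\lambda^\mu)^S$. It contains the maps $z\mapsto z\cdot p$ for $p\in R_\lambda^\mu$, so
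$$ Q=X_\lambda^\mu\sq S. $$
This proves (1).

A broken orbit visits a chain, so only divisors indexed by a chain can have a common point. Over $D_{w_1}\cap\dots\cap D_{w_m}$, the nodes mapping to $w_1,\dots,w_m$ are disjoint sections of the universal curve; in the charts they are origins of hyperbolas $xy=0$. Cutting along them gives a family in each $Q_{w_i}^{w_{i+1}}$. Conversely, the two ends of a family of broken orbits are sections, being the origins of the first and last axes. Gluing along the ends produces a family of broken orbits, which lies in $Q$ by Proposition \ref{prop:clopen}. These operations are inverse, so
$$ D_{w_1}\cap\dots\cap D_{w_m}\ \cong\ \prod_{i=0}^mQ_{w_i}^{w_{i+1}}. $$
By (1) this product is nonempty and irreducible. That completes (2), and identifies the dual complex with the order complex of $(\lambda,\mu)$. Finally, Bj\"orner and Wachs \cite{BW} proved that the order complex of an open interval in $W/W_P$ is a sphere or a ball, and is a sphere when $W_P$ is trivial.
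\end{proof}

\section{Resolving $X_\lambda^\mu$}\label{sec:resolution}

\begin{proof}[Proof of Theorem \ref{thm:resolution}]
The product $X_\lambda^\mu\times\PP^1$ is the Richardson variety of $(\lambda,0)<(\mu,\infty)$ in the flag variety $M\times\PP^1$ of $G\times PGL_2$. By Theorem \ref{thm:quotient}, $\wt{X_\lambda^\mu}$ is a proper irreducible orbifold with simple normal crossings boundary. The complement of the boundary is
$$ [(R_\lambda^\mu\times\Gm)/S]\ =\ R_\lambda^\mu\times\{1\}. $$

Write a family over $Y$ as $(\gamma_1,\gamma_2)\colon\Sigma\to X_\lambda^\mu\times\PP^1$. On each fiber, $\gamma_2$ maps one component isomorphically to $\PP^1$ and sends the others to $0$ or $\infty$. So $\gamma_2^{-1}(\Gm)\to\Gm\times Y$ is a fiberwise isomorphism of flat $Y$-schemes, hence an isomorphism. In particular $\gamma_2^{-1}(1)$ is a section of $\Sigma\to Y$. Composing it with $\gamma_1$ defines the morphism $ev$. It is equivariant for the action of $T$ on the first factor, and is the identity on $R_\lambda^\mu\times\{1\}$.

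If the distinguished component runs from $(u,0)$ to $(v,\infty)$, then $ev$ takes its value in $R_u^v$. This value is in $R_\lambda^\mu$ exactly when $(u,v)=(\lambda,\mu)$, that is, when $\Sigma$ has no other component. So $ev^{-1}(R_\lambda^\mu)$ is the complement of the boundary, and $ev$ is an isomorphism over $R_\lambda^\mu$.

The dual complex is the order complex of $[\lambda,\mu]\times\{0<\infty\}$ with its top and bottom removed. For a product of two bounded posets, each with at least two elements, this complex is homeomorphic to the suspension of the join of the corresponding complexes of the factors \cite[Theorem 5.1]{Walker}. Here the second of those is empty.
\end{proof}

\subsection{A remark on the torus action}

The later sections of \cite{Knutson} concern the $T$-action, and are not needed for the theorems above. We note two consequences of our description. First, a broken orbit is $T$-fixed exactly when each of its $S$-orbits is $T$-invariant. This recovers the indexing of fixed points by increasing chains of reflections, which for Grassmannians are rim-hook tableaux.

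Second, the statement in \cite{Knutson} that the Grassmannian examples have finitely many $T$-invariant curves needs an extra hypothesis. In $Gr(2,\CC^5)$ take the chain $12<14<15<25<45$. Both $X_{12}^{14}$ and $X_{25}^{45}$ are $T$-equivariantly $\PP\langle e_2,e_3,e_4\rangle$, and the other two steps are lines. By Theorem \ref{thm:quotient}(3), the stratum $D_{14}\cap D_{15}\cap D_{25}$ is the square of the pencil of conics in the example above. The torus acts on both factors through the same character, so this surface contains infinitely many invariant curves. It also occurs in $\wt{X_{12}^{45}}$, inside the divisor $D_{(45,0)}$.

\end{document}
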